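\documentclass[10pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\H{\mathbb{H}}
\def\Q{\mathbb{Q}}
\def\e{\varepsilon}
\def\s{\sigma}
\def\c{\mathfrak{c}}
\def\RR{\mathcal{R}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Almost $1/4$-pinched K\"ahler manifolds]{Optimal K\"ahler pinching and Chern numbers of almost $1/4$-pinched K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper we study how far a compact K\"ahler manifold with an almost negatively $1/4$-pinched Riemannian metric can be from a complex hyperbolic manifold. For all $n,d\geq 2$ we find projective $n$-manifolds which carry an almost $1/4$-pinched, conformally K\"ahler metric, while the best pinching of a K\"ahler metric on them, or on any K\"ahler manifold homotopy equivalent to a finite cover, is exactly $1/(4d)$. This sharpens a theorem of Minemyer. We then show that Chern numbers allow no such flexibility: a K\"ahler surface with a Riemannian metric of curvature in $[-4-\e,-1]$ has $c_1^2/c_2=3+O(\e)$. This answers a question of Deraux and Seshadri affirmatively in dimension two. For conformally K\"ahler metrics we prove the analogous statement in every dimension.
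\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A closed manifold of constant curvature $-1$ is a quotient of $\H^n$, and Gromov and Thurston \cite{GT} discovered that this statement is unstable. In dimensions at least four, suitable branched covers of hyperbolic manifolds have curvature arbitrarily close to $-1$ and yet are not homotopy equivalent to a hyperbolic manifold.

The K\"ahler setting is more rigid. We normalize complex hyperbolic space $\C\H^n$ to have sectional curvatures in $[-4,-1]$, and we always assume $n\geq 2$. Hern\'andez \cite{Her} and Yau and Zheng \cite{YZ} proved that a compact K\"ahler manifold with any Riemannian metric of curvature in $[-4,-1]$ is a quotient of $\C\H^n$. Deraux and Seshadri \cite{DS} proved that a \emph{K\"ahler} metric of curvature in $[-4-\e,-1]$, with $\e$ small, forces all ratios of Chern numbers to be close to the complex hyperbolic ones. They asked whether a Riemannian metric is enough.

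Negatively curved compact K\"ahler manifolds that are not locally symmetric were first found by Mostow and Siu \cite{MS}. Examples in all dimensions are due to Stover and Toledo \cite{ST}. These are cyclic branched covers of complex hyperbolic manifolds, and they have negatively curved K\"ahler metrics by a theorem of Zheng \cite{Zheng}. Guenancia and Hamenst\"adt \cite{GH} showed that, when the branch locus has a wide collar, the K\"ahler--Einstein metric is negatively curved; see also \cite{LM}. Our starting point is the theorem of Minemyer \cite{Min} that for every $\e>0$ some Stover--Toledo manifolds have a Riemannian metric that is $\e$-close to being $1/4$-pinched, although they are not homotopy equivalent to a locally symmetric manifold. Our first result replaces this last, qualitative, conclusion by the exact value of the best pinching of a K\"ahler metric.

\begin{theorem}\label{thm:main}
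For any $\e>0$ and all integers $n\geq2$ and $d\geq 2$, there is a smooth projective variety $X$ of complex dimension $n$ with the following properties.
\begin{enumerate}
\item $X$ has a Riemannian metric, conformal to a K\"ahler metric, with all sectional curvatures in $[-4-\e,-1]$.
\item $X$ has a K\"ahler metric with all sectional curvatures in $[-4d,-1]$.
\item If a compact K\"ahler manifold homotopy equivalent to a finite cover of $X$ has a K\"ahler metric with all sectional curvatures in $[-b,-1]$, then $b\geq 4d$.
\end{enumerate}
In particular, $X$ is not homotopy equivalent to a closed locally symmetric manifold.
\end{theorem}

Some comments are in order. Part (3) holds for pointwise pinching as well. The optimal constant $4d$ is attained, and it depends on neither $n$ nor $\e$. We know of no earlier negatively curved compact K\"ahler manifold, other than the locally symmetric ones, for which this constant has been determined. The theorem says that the Riemannian pinching of a K\"ahler manifold, even within the conformal class of a K\"ahler metric, gives no control on its K\"ahler pinching. Our proof of (1) is independent of \cite{Min}.

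The natural next step would be to find such manifolds whose ratios of Chern numbers stay away from the complex hyperbolic ones, and it is suggested in \cite{Min} that they exist. Our second result shows that there are none in dimension two, and none in any dimension with a metric as in (1). For a partition $I$ of $n$, let $c_I^0=(-1)^n n!\,\pi^{-n}c_I(\C\mathbb{P}^n)\neq0$. This is the Chern number $c_I$ of a closed complex hyperbolic manifold divided by its volume.

\begin{theorem}\label{thm:chern}
For each $n\geq2$ there is a constant $C_n$ with the following property. Let $X$ be a compact K\"ahler manifold of complex dimension $n$, and let $g$ be a Riemannian metric on $X$ with sectional curvatures in $[-4-\e,-1]$, where $0\leq\e\leq1$. If $n\geq3$, assume that $g$ is conformal to a K\"ahler metric on $X$. Then, for every partition $I$ of $n$,
\[
\left|\frac{c_I(X)}{\Vol(X,g)}-c_I^0\right|\leq C_n\e .
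\]
Hence, as $\e\to0$, every ratio of Chern numbers of $X$ is within $O(\e)$ of the corresponding complex hyperbolic ratio.
\end{theorem}

\begin{cor}\label{cor:virtual}
Let $X$ be a compact K\"ahler surface that is not a quotient of $\C\H^2$. Then there is $\e>0$ such that no closed manifold homotopy equivalent to a finite cover of $X$ has a Riemannian metric with sectional curvatures in $[-4-\e,-1]$.
\end{cor}

Thus the surfaces in Theorem \ref{thm:main} have to change with $\e$, even up to finite covers. For $n=2$, Theorem \ref{thm:chern} answers the question of Deraux and Seshadri affirmatively. A negative answer is asserted in \cite[Corollary 1.5]{Min2}, and we explain the discrepancy in Remark \ref{rmk:discrepancy}. We do not settle the question for arbitrary Riemannian metrics when $n\geq3$.

The manifolds $X$ come from the literature, as follows. Let $\mathcal{O}$ be the ring of integers of $\Q(\sqrt2,i)$, and give $\mathcal{O}^{n+1}$ the Hermitian form
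\[
-\sqrt2\,|z_0|^2+|z_1|^2+\dots+|z_n|^2 ,
\]
with standard basis $e_0,\dots,e_n$. For $m\geq3$, the principal congruence subgroup $\Gamma(m)$ of its unitary group is a torsion-free cocompact lattice of simple type. Let $\gamma\in\Gamma(m)$ and $u=\langle\gamma e_n,e_n\rangle\in1+m\mathcal{O}$. The substitution $\sqrt2\mapsto-\sqrt2$ makes the form definite. So the conjugate $u'$ of $u$ satisfies $|u'|\leq1$, and $u=1$ only if $\gamma e_n=e_n$. If $u\neq1$, taking norms gives $|u-1||u'-1|\geq m^2$, and so $|u|\geq m^2/2-1$. In this case $|u|$ is the hyperbolic cosine of the distance between the hyperplanes $e_n^\perp$ and $\gamma e_n^\perp$ in $\C\H^n$.

Given $R>0$, it follows that for large $m$ the hyperplane $e_n^\perp$ projects to an embedded totally geodesic divisor in $\Gamma(m)\backslash\C\H^n$ with normal injectivity radius at least $R$. The divisor is compact, and so is the immersed totally geodesic curve in it defined by $e_0$ and $e_1$, because the restricted forms are anisotropic.

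Stover and Toledo prove the following for a smooth totally geodesic divisor in a compact quotient of $\C\H^n$ by a torsion-free congruence lattice of simple type: for each $d\geq2$, some finite unramified cover has a cyclic $d$-fold cover branched along the preimage of the divisor \cite[Corollary 2.15 and the proof of Proposition 5.1]{ST}. Unramified covers preserve the properties above. So for all $d$ and $R$ we obtain:
\begin{itemize}
\item a closed complex hyperbolic $n$-manifold $M$ and a smooth totally geodesic divisor $D\subset M$ with normal injectivity radius at least $R$;
\item a compact complex curve $C$, immersed in $D$ as a totally geodesic submanifold;
\item a smooth projective cyclic $d$-fold cover $\pi:X\to M$ branched along $D$.
\end{itemize}
This notation is fixed through Section \ref{sec:lower}. We also write $D$ for the ramification locus in $X$.

\subsection*{Outline of the proofs}
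Both metrics in Theorem \ref{thm:main} agree with a multiple of the complex hyperbolic metric away from $D$, and near $D$ they have the form
\[
dr^2+h(r)^2\c_{n-1}+v(r)^2\theta^2 ,
\]
where $\theta$ is pulled back from the unit normal bundle of $D$ in $M$. For (1) we take $h=\cosh r$ and $v=\s\sinh r\cosh r$, and we vary $\s$ slowly in the manner of \cite{GT}. It is observed in \cite[Remark 1.2]{Min} that values $\s>1$ destroy the pinching, which leads there to a construction in three stages. However, $\theta$ has period $2\pi d$ on $X$, so the values needed are $1/d\leq\s\leq1$. Each of these gives an exactly $1/4$-pinched metric (Lemma \ref{lem:pinching}). For (2) we take $v=hh'$. This is Calabi's ansatz \cite{Cal}, which also underlies the metrics of \cite{MS,Zheng,GH,LM}; what is new is a profile with the optimal pinching.

For (3) we compare two line bundles on $C$ whose degrees have ratio $2d$. The normal bundle of $D$ was already used in \cite{ST} to show that $X$ is not locally symmetric, and normal degrees are used in \cite{Wang} to bound positive holomorphic pinching. The sharp constant comes from an inequality for bisectional curvature (Lemma \ref{lem:bisectional}).

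Theorem \ref{thm:chern} for surfaces uses harmonic maps, as do \cite{Her,YZ}. When $\e>0$ the curvature term in the Bochner formula has no sign, and we have no bound on the derivative of the map. We get around this by bounding the curvature term from below by the \emph{signed} Jacobian times a function on the target (Lemma \ref{lem:jacobian}). The degree formula then eliminates the map.

\section{Complex hyperbolic metrics in polar coordinates}\label{sec:polar}

In this section we describe the metrics near $D$, compute their curvature, and prove the pinching lemma. To avoid signs we write $k=-K$ for minus the sectional curvature. We write $\RR$ for the symmetric bilinear form on bivectors given by the curvature tensor, with the sign chosen so that $\RR(A\wedge B,A\wedge B)=k(A,B)$ for orthonormal $A,B$. The complex hyperbolic tensor with complex structure $J$ is denoted $\RR_J$. It has $k(A,B)=1+3\langle JA,B\rangle^2$.

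\subsection{Metrics near the ramification locus}
Let $\c_n$ and $\c_{n-1}$ be the metrics of $M$ and $D$, let $\omega_D$ be the K\"ahler form of $D$, and let $\nu$ be the normal bundle of $D$ in $M$. In the ball model, the distance $s$ to the hyperplane $z_n=0$ satisfies $\tanh^2s=|z_n|^2/(1-|z_1|^2-\dots-|z_{n-1}|^2)$. So the $R$-tube about $D$ in $M$ is biholomorphic to the disc bundle of radius $\tanh R$ in $\nu$, with fiber norm $\tanh s$. On this tube
\[
\c_n=ds^2+\cosh^2(s)\,\c_{n-1}+\sinh^2(s)\cosh^2(s)\,\theta^2,\qquad d\theta=2\omega_D,
\]
where $\theta$ is the connection form of the unit circle bundle of $\nu$, with period $2\pi$ on the fibers.

The covering $\pi$ unwraps each of these circles $d$ times. Hence the preimage of the tube is a disc bundle in a Hermitian holomorphic line bundle $L\to D$ with $L^{d}=\nu$, and there $\pi(w)=w^d$ and $|w|^d=\tanh s$. We pull $\theta$ back to the unit circle bundle $P$ of $L$, where it has period $2\pi d$. On $P\times(0,\ell]$ consider
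\begin{equation}\label{eq:mu}
\mu=dr^2+h(r)^2\c_{n-1}+v(r)^2\theta^2 .
\end{equation}
Call a pair $(h,v)$ of smooth positive functions on $(0,\ell]$ \emph{admissible with scale} $\lambda>0$ if
\begin{itemize}
\item near $0$ we have $h=h_0\cosh r$ and $v=d^{-1}\sinh r\cosh r$ for a constant $h_0$;
\item near $\ell$ we have $h=\lambda^{-1/2}\cosh s$ and $v=\lambda^{-1/2}\sinh s\cosh s$, where $s=\sqrt\lambda\,r+\mathrm{const}$ lies in $(0,R)$.
\end{itemize}

\begin{lemma}\label{lem:gluing}
An admissible pair defines a smooth Hermitian metric on $X$ which is given by \eqref{eq:mu} in a tube about $D$ and equals $\lambda^{-1}\pi^*\c_n$ elsewhere. This metric is conformal to a K\"ahler metric on $X$, and it is K\"ahler if $v=hh'$.
\end{lemma}

\begin{proof}
Identify $P\times(0,\ell]$ with a punctured disc bundle in $L$ by requiring $(\log|w|)'=1/(d\cdot v)$, where the constant of integration is chosen so that $|w|^d=\tanh s$ near $\ell$. Then $J\partial_r$ is the unit vector tangent to the fibers of $P$, so $\mu$ is Hermitian. Near $\ell$ it equals $\lambda^{-1}\pi^*\c_n$. Near $0$ a constant multiple $\tilde w$ of $w$ has $|\tilde w|=\tanh r$, and
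\[
\mu=\frac{|\nabla\tilde w|^2}{(1-|\tilde w|^2)^2}+\frac{h_0^2\,\c_{n-1}}{1-|\tilde w|^2},
\]
where $\nabla\tilde w$ is the vertical projection of the connection. This is smooth across $D$.

The fundamental form of $\mu$ is $\Omega=v\,dr\wedge\theta+h^2\omega_D$. For a function $u(r)$,
\[
d(e^{2u}\Omega)=2e^{2u}(u'h^2+hh'-v)\,dr\wedge\omega_D .
\]
Let $u'=(v-hh')/h^2$ and $u(\ell)=0$. Then $u$ vanishes near $\ell$, and near $0$ it is an affine function of $\log\cosh r$. So $u$ extends smoothly to $X$, and $e^{2u}\mu$ is K\"ahler.
\end{proof}

\subsection{Curvature formulas}
Put $e=\partial_r$, and let $\mathcal{H}$ be the orthogonal complement of $e$ and $Je$. For orthonormal vectors $A,B$ with projections $A_{\mathcal H},B_{\mathcal H}$, write
\[
A\wedge B=\xi+e\wedge U+Je\wedge V+z\,e\wedge Je,\qquad y=\langle JA_{\mathcal H},B_{\mathcal H}\rangle,
\]
where $\xi=A_{\mathcal H}\wedge B_{\mathcal H}$ and $U,V\in\mathcal{H}$. Then $\langle JA,B\rangle=y+z$. We also have $|y|\leq|\xi|$ and $z\xi=U\wedge V$, and therefore
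\begin{equation}\label{eq:plucker}
|\xi|^2+|U|^2+|V|^2+z^2=1,\qquad |yz|\leq|U||V| .
\end{equation}
The next formula collects the components computed in \cite{Bel} and \cite[Theorem 2.2]{Min}. We include a short derivation.

\begin{theorem}\label{thm:curvature}
Let $p=h'/h$, $q=v'/v$ and $\tau=v/h^2$. For the metric \eqref{eq:mu},
\begin{align*}
k(A,B)={}&(h^{-2}+p^2)|\xi|^2+3(h^{-2}+\tau^2)y^2+\frac{h''}{h}|U|^2+(pq-\tau^2)|V|^2\\
&+\frac{v''}{v}z^2+6\tau(q-p)\,yz .
\end{align*}
\end{theorem}

\begin{proof}
A level set of $r$ is a Riemannian submersion over $(D,h^2\c_{n-1})$ with geodesic fibers. Its connection satisfies $\nabla_Y(Je)=\tau JY$ for $Y\in\mathcal{H}$. Since $\omega_D$ is parallel, O'Neill's formulas \cite[Theorem 9.28]{Besse} show that the form $\RR$ of the level set takes the value
\[
h^{-2}(|\xi|^2+3y^2)+3\tau^2y^2-\tau^2|V|^2
\]
on $\xi+Je\wedge V$. The shape operator is $S=p\,\mathrm{Id}+(q-p)\langle\cdot,Je\rangle Je$. So the Gauss equation adds $p^2|\xi|^2+pq|V|^2$, and the Riccati equation shows that $e\wedge U+z\,e\wedge Je$ contributes $(h''/h)|U|^2+(v''/v)z^2$.

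By the Codazzi equation, the cross terms are linear in the covariant derivative of $S$ along the level set. In an adapted orthonormal frame this derivative is $\tau(q-p)$ times a tensor independent of $h$, $v$ and $r$. We can therefore read off the cross terms from the complex hyperbolic metric. There $\tau(q-p)=1$, the other terms add up to $1+3y^2+3z^2$, and $k=1+3(y+z)^2$. So the cross terms are $6\tau(q-p)yz$.
\end{proof}

\subsection{The pinching lemma}

\begin{lemma}\label{lem:pinching}
Let $h=\cosh r$ and $v=\s\sinh r\cosh r$, where $\s\in(0,1]$ is a constant. Then $1\leq k\leq4$ for every $r>0$.
\end{lemma}

\begin{proof}
Here $p=\tanh r$, $q=\tanh r+\coth r$ and $\tau=\s\tanh r$. Put $\beta=(1-\s^2)\tanh^2r$, so that $0\leq\beta\leq1-\s^2$. Theorem \ref{thm:curvature} gives
\[
k=1+3(1-\beta)y^2+\beta|V|^2+3z^2+6\s yz .
\]
Since $1-\beta\geq\s^2$, we get $k\geq1+3(\s y+z)^2\geq 1$. By \eqref{eq:plucker} and the inequalities $|y|\le|\xi|$ and $3-\beta\geq3\s^2$,
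\[
4-k\geq3|U|^2+(3-\beta)|V|^2-6\s|U||V|\geq3\bigl(|U|-\s|V|\bigr)^2\geq0 .\qedhere
\]
\end{proof}

\section{Two special metrics on the branched cover}\label{sec:metrics}

In this section we construct the metrics in parts (1) and (2) of Theorem \ref{thm:main}. Fix a smooth nondecreasing function $\psi:\R\to[0,1]$ with $\psi=0$ on $(-\infty,0]$, $\psi=1$ on $[1,\infty)$, $\psi'\leq2$ and $|\psi''|\leq10$.

\subsection{The almost $1/4$-pinched metric}

\begin{theorem}\label{thm:conformal}
Let $0<\e\leq1$ and $R\geq2+120\,\e^{-1}\log d$. Then $X$ has a metric, conformal to a K\"ahler metric, with sectional curvatures in $[-4-\e,-1]$.
\end{theorem}

\begin{proof}
Let $T=120\,\e^{-1}\log d$, and define $\s(r)\in[1/d,1]$ by
\[
\log\s(r)=-\Bigl(1-\psi\Bigl(\frac{r-1}{T}\Bigr)\Bigr)\log d .
\]
The pair $h=\cosh r$, $v=\s\sinh r\cosh r$ on $(0,T+3/2]$ is admissible with scale $1$. The function $\gamma=\s'/\s$ vanishes for $r\leq1$, and both $|\gamma|$ and $|\gamma'|$ are at most $\delta=\e/60$.

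At a given point, compare Theorem \ref{thm:curvature} for this pair with the formula for the constant $\s(r)$. The quantities $h$, $p$ and $\tau\leq1$ are the same, $q$ increases by $\gamma$, and $v''/v$ increases by $4\gamma\coth(2r)+\gamma'+\gamma^2$. So $k$ changes by at most
\[
\delta|V|^2+7\delta z^2+6\delta|yz|\leq10\delta .
\]
By Lemma \ref{lem:pinching}, the metric from Lemma \ref{lem:gluing} has $1-10\delta\leq k\leq4+10\delta$. This extends to the points of $D$ by continuity. Since $(4+10\delta)/(1-10\delta)\leq4+\e$, a constant multiple of the metric has the required curvature.
\end{proof}

\subsection{The optimally pinched K\"ahler metric}

\begin{theorem}\label{thm:kahler}
Let $R\geq2$. Then $X$ has a K\"ahler metric with sectional curvatures in $[-4d,-1]$. Its curvature tensor is strongly negative in the sense of Siu \cite{Siu}.
\end{theorem}

\begin{proof}
Put $c=1-1/d$. For $x\geq1/d$ define $G$ and $F$ by
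\[
G(x)=c\Bigl(1-\psi\Bigl(\frac x3-1\Bigr)\Bigr),\qquad xF''=-G',\qquad F(1/d)=0,\qquad F'(1/d)=1 .
\]
Then $1+F-xF'=G$, as both sides have the same derivative and the same initial value. Moreover
\[
0\leq G\leq c,\qquad 0\leq-G'\leq 2c/3,\qquad 1\leq F'\leq1+c/3 .
\]
For $x\leq3$ we have $F=x-1/d$. For $x\geq6$ we have $F=\lambda x-1$, with a constant $\lambda\in[1,4/3]$.

Let $h$ be the solution of $h'=\sqrt{F(h^2)}$ that equals $d^{-1/2}\cosh r$ for small $r>0$, and let $v=hh'$. Once $h^2\geq6$ we have $h=\lambda^{-1/2}\cosh s$ with $s=\sqrt\lambda\,r+\mathrm{const}$. When $h^2=6$ we have $\cosh^2s=6\lambda\leq8$, and so $s<2$. Stopping slightly after this point, we obtain an admissible pair with scale $\lambda$. The resulting metric is K\"ahler by Lemma \ref{lem:gluing}.

Write $x=h^2$. Differentiating $(h')^2=F(x)$ gives
\[
p^2=\tau^2=\frac Fx,\qquad \frac{h''}{h}=pq-\tau^2=\tau(q-p)=F',\qquad \frac{v''}{v}=4F'+2xF'' .
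\]
Since $(1+F)/x=F'+G/x$, Theorem \ref{thm:curvature} becomes
\begin{equation}\label{eq:kahler}
k=F'\bigl(1+3(y+z)^2\bigr)+\frac Gx\bigl(|\xi|^2+3y^2\bigr)-2G'z^2 .
\end{equation}
Thus $k\geq1$. For $1/d\leq x\leq3$ we get $k\leq4+4c/x\leq4+4cd=4d$. For $x\geq3$ we get
\[
k\leq 4\Bigl(1+\frac c3\Bigr)+\frac{4c}3+\frac{4c}3=4+4c\leq4d .
\]
Outside the tube $\lambda\leq k\leq4\lambda\leq4d$.

Finally, \eqref{eq:kahler} expresses $\RR$ as $F'\RR_J$ plus nonnegative multiples of the complex hyperbolic tensors of $\mathcal{H}$ and of $\mathcal{H}^\perp$. The latter two are positive semidefinite on bivectors of type $(1,1)$, and $\RR_J$ is positive definite on them. As $F'\geq1$, the form $\RR$ is positive definite on such bivectors everywhere, including along $D$. This is Siu's very strong negativity, which implies strong negativity.
\end{proof}

\section{A sharp obstruction for K\"ahler metrics}\label{sec:lower}

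In this section we show that the constant $4d$ cannot be lowered, and we finish the proof of Theorem \ref{thm:main}. For a K\"ahler curvature tensor and a unit vector $Y$, put
\[
B_Y(Z)=\RR(Y\wedge JY,Z\wedge JZ).
\]
This is minus the bisectional curvature, and it is a Hermitian form in $Z$. Let $B_-(Y)$ and $B_+(Y)$ be its least and greatest eigenvalues.

\begin{lemma}\label{lem:bisectional}
Suppose that a K\"ahler curvature tensor satisfies $1\leq k\leq b$, where $b\geq4$. Then $B_-(Y)\geq1$ and $B_+(Y)\leq\frac b2B_-(Y)$ for every unit vector $Y$.
\end{lemma}

\begin{proof}
For a unit vector $Z$ put $t(Z)=\langle Y,Z\rangle^2+\langle Y,JZ\rangle^2\in[0,1]$. The Bianchi identity gives
\begin{equation}\label{eq:lowerB}
B_Y(Z)=\RR(Y\wedge Z,Y\wedge Z)+\RR(Y\wedge JZ,Y\wedge JZ)\geq2-t(Z).
\end{equation}
In particular $B_-\geq1$.

Next, $\RR$ is positive semidefinite on the $J$-invariant bivectors of any complex $2$-dimensional subspace. Indeed, in a suitable unitary basis such a bivector is, up to sign,
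\[
a_1^2\,e_1\wedge Je_1\pm a_2^2\,e_2\wedge Je_2 .
\]
With the plus sign, all terms in the expansion of $\RR$ are nonnegative by \eqref{eq:lowerB}. With the minus sign, the bivector is the $J$-invariant part of the decomposable bivector $(a_1e_1+a_2e_2)\wedge(a_1Je_1-a_2Je_2)$, and $\RR$ annihilates the anti-invariant part. This proves the assertion. The Cauchy--Schwarz inequality now gives $B_Y(Z)^2\leq B_Y(Y)B_Z(Z)$. Since $B_Z(Z)\leq b$,
\begin{equation}\label{eq:CS}
B_+^2\leq b\,B_Y(Y).
\end{equation}
As $B_Y(Y)\leq b$, we get $B_+\leq b$. This proves the lemma when $B_-\geq2$.

Suppose that $B_-<2$, and let $Z$ be a unit eigenvector for $B_-$. Then $t(Z)\geq2-B_-$ by \eqref{eq:lowerB}, so
\[
B_Y(Y)\leq t(Z)B_-+(1-t(Z))B_+\leq(2-B_-)B_-+(B_--1)B_+ .
\]
Assume that $B_+>\frac b2B_-$. Inserting the last estimate in \eqref{eq:CS}, dividing by $B_+$, and using $b\geq4$ gives
\[
B_+<2(2-B_-)+b(B_--1)\leq\frac b2(2-B_-)+b(B_--1)=\frac b2B_- ,
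\]
which is a contradiction.
\end{proof}

\begin{theorem}\label{thm:obstruction}
Suppose that a finite cover of $X$ has a K\"ahler metric whose sectional curvatures at each point lie in an interval $[-ab,-a]$, where $a>0$ may depend on the point. Then $b\geq4d$.
\end{theorem}

\begin{proof}
We may assume $b\geq4$. Replace $C$ by a finite cover so that it lifts to the given cover of $X$. Since $C$ and $D$ are totally geodesic in $M$, there is a parallel, hence holomorphic, splitting $TD|_C=TC\oplus E$. For the complex hyperbolic metric, $TC$ has curvature $-4$ and $\nu|_C$ has curvature $-2$. Therefore
\[
\deg TC=2\deg\nu|_C=2d\deg L|_C .
\]
A neighborhood of $D$ in $X$ is a disc bundle in $L$, so we have a holomorphic splitting
\[
TX|_C=TC\oplus E\oplus L|_C .
\]

Give this bundle the Hermitian metric induced by the given K\"ahler metric. Let $Y$ be a unit vector tangent to $C$, and let $dA$ be the induced area form. The curvature of the bundle is the Hermitian form $-B_Y\,dA$. Curvature decreases in holomorphic subbundles and increases in quotients. We regard $L|_C$ as a subbundle and $TC$ as the quotient by $E\oplus L|_C$, and obtain
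\[
-2\pi\deg L|_C\geq\int_CB_-(Y)\,dA>0,\qquad -2\pi\deg TC\leq\int_CB_+(Y)\,dA .
\]
The inequality $B_+\leq\frac b2B_-$ of Lemma \ref{lem:bisectional} is invariant under scaling, so it holds at every point. Hence $2d\leq b/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $\e\leq1$. Take $X$ as in the Introduction, with $R=2+120\,\e^{-1}\log d$. Parts (1) and (2) are Theorems \ref{thm:conformal} and \ref{thm:kahler}.

Siu's rigidity theorem \cite{Siu} concerns compact K\"ahler manifolds of complex dimension at least two with strongly negative curvature. It says that any compact K\"ahler manifold homotopy equivalent to one of these is biholomorphic or conjugate biholomorphic to it. By Theorem \ref{thm:kahler} it applies to every finite cover of $X$. A complex structure and its conjugate have the same K\"ahler metrics, so (3) follows from Theorem \ref{thm:obstruction}.

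For the last assertion we argue as in \cite{ST}. A closed locally symmetric manifold homotopy equivalent to $X$ is aspherical with hyperbolic fundamental group, so it is of noncompact type and rank one. By \cite{CT} it is then complex hyperbolic. This contradicts (3), because $4<4d$.
\end{proof}

\section{Chern numbers of almost $1/4$-pinched K\"ahler manifolds}\label{sec:chern}

In this section we prove Theorem \ref{thm:chern}. The notation $X$ no longer refers to a branched cover, and $C$ denotes constants that may change from line to line. We first show that a single number controls the distance from an almost $1/4$-pinched tensor to $\RR_J$. We then bound the integral of this number.

\subsection{Tensors close to the complex hyperbolic one}
Let $J$ be an orthogonal complex structure on $\R^{2n}$ and let $\RR$ be an algebraic curvature tensor, extended complex bilinearly. Let $k_{\R}$ be the mean of $k$ over the totally real planes and $k_{\C}$ its mean over the complex lines. Let $\kappa_J$ be the mean of $\RR(Z\wedge W,\overline Z\wedge\overline W)$ over Hermitian orthonormal pairs $Z,W$ of type $(1,0)$. Note that $\kappa_J$ vanishes on K\"ahler curvature tensors.

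The $U(n)$-invariant curvature tensors are spanned by $\RR_J$ and the tensor with $k\equiv1$. Evaluating on these two shows that, for every $\RR$,
\begin{equation}\label{eq:kappa}
3\kappa_J=4k_{\R}-k_{\C}.
\end{equation}

\begin{lemma}\label{lem:algebraic}
Let $\Phi$ be a $U(n)$-invariant polynomial on the space of algebraic curvature tensors. There is a constant $C$, depending only on $\Phi$, such that if $1\leq k\leq4+\e$ with $0\leq\e\leq1$, then
\[
|\Phi(\RR)-\Phi(\RR_J)|\leq C(\kappa_J+\e).
\]
\end{lemma}

\begin{proof}
Put $\eta=\kappa_J+\e$. By \eqref{eq:kappa},
\[
3\eta=4(k_{\R}-1)+(4+\e-k_{\C})+2\e ,
\]
and the three summands are nonnegative. The functions $k-1$ on totally real planes and $4+\e-k$ on complex lines are nonnegative. They lie in fixed finite-dimensional spaces of continuous functions, on which the mean of the absolute value and the supremum norm are equivalent. So both functions are at most $C\eta$ everywhere.

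Fix a unit vector $Y$, and consider the positive semidefinite form
\[
Q(Z)=\RR(Y\wedge Z,Y\wedge Z)-|Z|^2
\]
on $Y^\perp$. It is at most $C\eta$ on unit vectors orthogonal to $JY$, and $|Q(JY)-3|\leq C\eta$. By Cauchy--Schwarz its remaining entries are at most $C\sqrt\eta$. Since $\eta$ is bounded, all sectional curvatures of $\RR$ and $\RR_J$ differ by at most $C\sqrt\eta$. Hence $|\RR-\RR_J|^2\leq C\eta$.

The $U(n)$-average of $\RR-\RR_J$ is determined by $k_{\R}-1$ and $k_{\C}-4$, so its norm is at most $C\eta$. The differential of $\Phi$ at $\RR_J$ is $U(n)$-invariant, so it only sees this average. Taylor's formula, on the compact set of tensors with $1\leq k\leq5$, completes the proof.
\end{proof}

\subsection{K\"ahler surfaces}
Now let $\RR$ be a curvature tensor on oriented $\R^4$. For an orthonormal frame $e_1,\dots,e_4$, write $e_{ij}=e_i\wedge e_j$, $k_{ij}=k(e_i,e_j)$ and $\rho=\RR(e_{12},e_{34})$. For real $s,t$ let
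\[
\zeta_{s,t}=(e_1-ise_2)\wedge(e_3-ite_4)=(e_{13}-st\,e_{24})-i(t\,e_{14}+s\,e_{23}).
\]
Using the Bianchi identity we find
\begin{equation}\label{eq:zeta}
\begin{split}
\RR(\zeta_{s,t},\overline\zeta_{s,t})&=k_{13}+s^2t^2k_{24}+t^2k_{14}+s^2k_{23}-2st\rho,\\
\zeta_{s,t}\wedge\overline\zeta_{s,t}&=4st\,e_1\wedge e_2\wedge e_3\wedge e_4 .
\end{split}
\end{equation}
In particular, if $Je_1=e_2$ and $Je_3=e_4$, then
\begin{equation}\label{eq:kappa4}
\kappa_J=\tfrac14(k_{13}+k_{14}+k_{23}+k_{24})-\tfrac12\rho .
\end{equation}
Let $\kappa_+$ be the minimum of $\kappa_J$ over the $J$ that induce the given orientation, and $\kappa_-$ the minimum over the others. For a complex bivector $\zeta$, let $j(\zeta)$ be the real number such that $\zeta\wedge\overline\zeta$ is $j(\zeta)$ times the positive unit $4$-vector.

\begin{lemma}\label{lem:jacobian}
Suppose that $1\leq k\leq4+\e$ with $0\leq\e\leq1$. Then every decomposable complex bivector $\zeta$ satisfies
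\[
\RR(\zeta,\overline\zeta)\geq\frac12\Bigl(\kappa_+-\frac\e3\Bigr)j(\zeta).
\]
\end{lemma}

\begin{proof}
We use a normal form familiar from \cite{BS}. By Takagi's factorization, the complex plane of $\zeta\neq0$ has a Hermitian orthonormal basis $Z,W$ in which the complex bilinear inner product is diagonal with nonnegative entries. The real and imaginary parts of $Z$ and $W$ are then mutually orthogonal, and the real parts are nonzero. So $\zeta$ is a complex multiple of $\zeta_{s,t}$ for some orthonormal frame and some $s,t\geq0$. We may assume that $\zeta=\zeta_{s,t}$. By \eqref{eq:zeta},
\[
\RR(\zeta,\overline\zeta)\geq2st\bigl(\sqrt{k_{13}k_{24}}+\sqrt{k_{14}k_{23}}-\rho\bigr).
\]
On the square $[1,5]^2$ we have $\sqrt{ab}\geq(a+b+2)/4$, because the left side is concave and the inequality holds at the corners. Berger's inequality \cite{Ber} gives $\rho\leq\frac23(3+\e)$. With $J$ as in \eqref{eq:kappa4}, it follows that
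\[
\sqrt{k_{13}k_{24}}+\sqrt{k_{14}k_{23}}-\rho\geq\kappa_J+1-\frac\rho2\geq\kappa_J-\frac\e3 .
\]
If the frame is positively oriented, then $j(\zeta)=4st$ and $\kappa_J\geq\kappa_+$, and we are done.

If the frame is negatively oriented, then $j(\zeta)=-4st$ and $\kappa_J\geq\kappa_-$. It then suffices to show that $\kappa_--\e/3\geq-(\kappa_+-\e/3)$. Two orthogonal complex structures $J_+$ and $J_-$ of opposite orientations on $\R^4$ commute. So in a suitable orthonormal frame $J_\pm e_1=e_2$ and $J_\pm e_3=\pm e_4$. In the sum $\kappa_{J_+}+\kappa_{J_-}$ the terms $\rho$ from \eqref{eq:kappa4} cancel, and so this sum is at least $2$. Thus $\kappa_++\kappa_-\geq2>2\e/3$.
\end{proof}

The following is slightly more than is needed for Theorem \ref{thm:chern}. We write $\chi$ for the Euler characteristic and $\sign$ for the signature.

\begin{theorem}\label{thm:surfaces}
Let $N$ be a closed oriented Riemannian $4$-manifold with sectional curvatures in $[-4-\e,-1]$, where $0\leq\e\leq1$. Suppose that some compact K\"ahler surface $X$ admits a map of positive degree to $N$. Then, for a universal constant $C$, each of
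\[
\int_N\min_J|\RR-\RR_J|^2,\qquad\Bigl|\chi(N)-\frac6{\pi^2}\Vol(N)\Bigr|,\qquad\Bigl|\sign(N)-\frac2{\pi^2}\Vol(N)\Bigr|
\]
is at most $C\e\Vol(N)$.
\end{theorem}

\begin{proof}
Fix a K\"ahler metric on $X$. By Eells and Sampson \cite{ES}, the given map is homotopic to a harmonic map $f$. Let $Z_1,Z_2$ be a local unitary frame of $T^{1,0}X$, and put $\zeta=df(Z_1)\wedge df(Z_2)$. The Siu--Sampson formula \cite{Siu,Sam} holds for a harmonic map from a compact K\"ahler manifold to any Riemannian manifold. It says that the integral of the complex sectional curvature $-\RR(\zeta,\overline\zeta)$ is a positive multiple of $\int_X|\nabla^{0,1}\partial f|^2$. Hence $\int_X\RR(\zeta,\overline\zeta)\leq0$.

By \eqref{eq:zeta}, $Z_1\wedge Z_2\wedge\overline Z_1\wedge\overline Z_2$ is the positive unit $4$-vector of $X$. So $j(\zeta)$ is the signed Jacobian of $f$. Since $\kappa_+$ is a continuous function on $N$, Lemma \ref{lem:jacobian} and the degree formula give
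\[
0\geq\int_X\Bigl(\kappa_+\circ f-\frac\e3\Bigr)\Jac f=\deg(f)\int_N\Bigl(\kappa_+-\frac\e3\Bigr).
\]
Thus $\int_N(\kappa_++\e)\leq\frac43\e\Vol(N)$.

At each point of $N$ choose a positively oriented $J$ with $\kappa_J=\kappa_+$. Apply Lemma \ref{lem:algebraic} to the polynomial $|\RR-\RR_J|^2$ and to the Chern--Weil integrands for $\chi$ and $\sign$. These two integrands are $SO(4)$-invariant, and at $\RR_J$ they take the values $6/\pi^2$ and $2/\pi^2$. The resulting pointwise bounds do not involve the choice of $J$, and integrating them proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:virtual}]
Suppose that such manifolds exist for arbitrarily small $\e$. Orient them so that the homotopy equivalences have degree one. The Euler characteristic and the signature are oriented homotopy invariants and are multiplicative in finite covers. So Theorem \ref{thm:surfaces} gives $\chi(X)=3\sign(X)>0$, that is, $c_1^2(X)=3c_2(X)>0$. The surface $X$ is aspherical and K\"ahler, so it contains no rational curves. As $c_1^2>0$, its canonical bundle is then ample. By Yau's theorem \cite{Yau}, $X$ is a quotient of $\C\H^2$, contrary to assumption.
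\end{proof}

\begin{remark}\label{rmk:discrepancy}
For the branched covers $X\to M$ with $n=2$, it is computed in \cite{Min2} that
\[
3c_2(X)-c_1^2(X)=\frac{(d-1)^2}{2d}|\chi(D)| .
\]
The negative answer asserted in \cite[Corollary 1.5]{Min2} is deduced from the unboundedness of this \emph{difference} along a sequence with $R\to\infty$. But $c_2$ grows faster. Comparing the volume of the $R$-tube with that of $M$ gives $\chi(M)\geq\frac32(\cosh^4R-1)|\chi(D)|$, and we have $c_2(X)\geq d\chi(M)$. Therefore
\[
0<3-\frac{c_1^2(X)}{c_2(X)}\leq\frac1{3(\cosh^4R-1)} .
\]
So the \emph{ratio} tends to $3$ along any such sequence, in agreement with Theorem \ref{thm:chern}.
\end{remark}

\subsection{Conformally K\"ahler metrics}
In higher dimensions we replace the harmonic map by the identity \eqref{eq:integral} below. It is a special case of an integral formula for Hermitian metrics, of the kind used in \cite{HL} to rule out orthogonal complex structures under negative curvature assumptions.

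\begin{proof}[Proof of Theorem \ref{thm:chern}]
For $n=2$, apply Theorem \ref{thm:surfaces} to the identity map, and use $c_2=\chi$ and $c_1^2=2\chi+3\sign$.

Let $n\geq3$, and let $g_0=\phi^{-2}g$ be K\"ahler. All norms, derivatives and integrals below refer to $g$. For a symmetric bilinear form $S$, let $\RR^S$ be the algebraic curvature tensor with $k(A,B)=S(A,A)+S(B,B)$ for orthonormal $A,B$. Regard the curvature of $g_0$ as a $2$-form with values in endomorphisms, and lower an index using $g$. By the formula for a conformal change of metric, the result is
\[
\RR_0=\RR-\RR^S,\qquad\text{where}\quad S=\frac{\Hess\phi}{\phi}-\frac{|d\phi|^2}{2\phi^2}\,g .
\]
The tensor $\RR_0$ has the K\"ahler symmetries, so $\kappa_J(\RR)=\kappa_J(\RR^S)$. By \eqref{eq:kappa}, this equals $\frac1n\operatorname{tr}S$. Integration by parts gives
\begin{equation}\label{eq:integral}
\int_X\kappa_J(\RR)=\frac1n\int_X\Bigl(\frac{\Delta\phi}{\phi}-n\frac{|d\phi|^2}{\phi^2}\Bigr)=-\frac{n-1}{n}\int_X\frac{|d\phi|^2}{\phi^2}\leq0 .
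\end{equation}

We claim that a tensor of the form $\RR^S$ with the K\"ahler symmetries is zero. Indeed, $S(Z,\overline Z)+S(W,\overline W)=0$ for all Hermitian orthonormal $Z,W$ of type $(1,0)$. As $n\geq3$, this forces $S(Z,\overline Z)=0$ for all such $Z$, that is, $S(J\cdot,J\cdot)=-S$. The symmetry $k(JA,JB)=k(A,B)$ then gives $k=0$, which proves the claim.

Hence there is a $U(n)$-equivariant linear map $\Pi$, from algebraic curvature tensors to K\"ahler curvature tensors, which is the identity on the latter and annihilates every $\RR^S$. It satisfies $\Pi\RR=\RR_0$ and $\Pi\RR_J=\RR_J$. The Chern form $c_I(g_0)$ is the volume form of $g$ times an invariant polynomial in $\RR_0$. Composing this polynomial with $\Pi$, we obtain a $U(n)$-invariant polynomial $\Phi_I$, depending only on $n$ and $I$, such that
\[
c_I(X)=\int_X\Phi_I(\RR),\qquad\Phi_I(\RR_J)=c_I^0 .
\]
Lemma \ref{lem:algebraic} and \eqref{eq:integral} now give
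\[
\bigl|c_I(X)-c_I^0\Vol(X,g)\bigr|\leq C\int_X(\kappa_J+\e)\leq C\e\Vol(X,g).\qedhere
\]
\end{proof}

\end{document}
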